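\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Ot}{\widetilde O}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Restricted partitions in almost linear time]{Restricted partitions and their partial fractions in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of partitions of $n$ into at most $N$ parts can be computed exactly in $n^{1+o(1)}$ bit operations, uniformly in $N$. The same holds for a coefficient of a Gaussian binomial, and the exponent $4/3$ is reached for an arbitrary set of parts. We also compute all of Rademacher's partial fraction coefficients, and all of Sylvester's waves, in time almost linear in the length of the output.
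\end{abstract}

\maketitle

\section{Introduction}

The restricted partition function $p_N(n)$ counts the partitions of $n$ that have no more than $N$ parts. Its generating function is rational. With $e(z):=e^{2\pi iz}$ and the notation of Rademacher \cite{Ra},
\begin{equation}\label{pf}
\sum_{n=0}^\infty p_N(n)q^n=\prod_{j=1}^N\frac1{1-q^j}
=\sum_{\substack{0\le h<k\le N\\ (h,k)=1}}\ \sum_{\ell=1}^{\lfloor N/k\rfloor}\frac{C_{hk\ell}(N)}{(q-e(h/k))^\ell}.
\end{equation}
There are $N(N+1)/2$ coefficients $C_{hk\ell}(N)$. Grouping the terms according to $k$ gives Sylvester's formula $p_N(n)=\sum_{k=1}^N W_k(N,n)$, in which the $k$-th \emph{wave} is
\begin{equation}\label{wave}
W_k(N,n)=\sum_{\substack{0\le h<k\\ (h,k)=1}}\ \sum_{\ell=1}^{\lfloor N/k\rfloor}(-1)^\ell\binom{n+\ell-1}{\ell-1}e\Bigl(-\frac{h(n+\ell)}k\Bigr)C_{hk\ell}(N);
\end{equation}
see \cite[Sect.~4]{OS1}. For instance, the three waves for $N=3$ give
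\[
p_3(n)=\frac{6n^2+36n+47}{72}+\frac{(-1)^n}8+\frac29\cos\frac{2\pi n}3 .
\]

The problem of calculating these quantities goes back to Sylvester \cite{Sy} and Glaisher \cite{Gl}. Formulas and recursions for $C_{hk\ell}(N)$ were given by Andrews \cite{An}, Sills and Zeilberger \cite{SZ2} and O'Sullivan \cite{OS1}. The resulting data pointed to the failure of Rademacher's conjecture on their limits, which was then established in \cite{DG,OS2}. Algorithms that produce the waves as quasi-polynomials in $n$ appear in \cite{SZ1,XZ}. As we show in Section \ref{waves}, that output has $\gg N^3$ bits.

For a single value of $p_N(n)$, Kronenburg \cite{Kr} uses $O(n^{3/2})$ arithmetic operations on large integers. The best earlier bound that we know is $n^{3/2+o(1)}$ bit operations. It comes from expanding the generating function modulo about $\sqrt n$ primes by fast power series arithmetic, as in \cite{JW}. When $N\asymp\sqrt n$, both the power series and the quasi-polynomial have size at least of order $n^{3/2}$, so a faster method must avoid writing down either. For the unrestricted function $p(n)$, Johansson \cite{Jo} obtained $n^{1/2+o(1)}$ from the Hardy--Ramanujan--Rademacher formula, but this depends on modularity.

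In this paper we prove the following bounds. All algorithms are deterministic and all costs are in bit operations.
\begin{enumerate}
\item For every $N$, the integer $p_N(n)$ can be computed at cost $n^{1+o(1)}$. The same cost gives all $p_N(m)$ with $n-\sqrt n\le m\le n$ (Corollary \ref{ap}).
\item For $1\le b\le N$, all the coefficients $C_{hk\ell}(N)$ can be computed with absolute error at most $2^{-b}$ at total cost $N^{2+o(1)}b$ (Corollary \ref{rad}).
\item For $n\ge2$, all the rational numbers $W_1(N,n),\dots,W_N(N,n)$ can be computed exactly at total cost $(N\log n)^{2+o(1)}$ (Theorem \ref{allwaves}).
\item For any subset of $\{1,\dots,n\}$, the number of partitions of $n$ into parts from the set, and the number of its subsets with sum $n$, can be computed at cost $n^{4/3+o(1)}$ (Corollary \ref{sets}).
\end{enumerate}
Up to the $o(1)$, the cost equals the length of the output for the block of values in (i) when $N\ge\sqrt n$, in (ii) always, and in (iii) when $n$ is at most a power of $N$. In these cases the exponents are best possible.

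All four results come from one principle. The cost of expanding a product $F$ as a power series is governed by the \emph{maximum} of $\log|F|$ on a circle. We show that the cost of finding one coefficient, or the partial fractions, is governed by the \emph{mean} of $|\log F|$. For \eqref{pf} this mean is $O(\log^2N)$, even on the unit circle. Section \ref{tools} contains the numerical tools, chiefly an analog for real and complex numbers of the modular composition algorithm of Kedlaya and Umans \cite{KU}. In Section \ref{arcs} we construct a dissection of the circle that takes the place of the Farey dissection. The two general results, Theorems \ref{main1} and \ref{main2}, are proved in Sections \ref{coef} and \ref{parf}, and the last section treats the waves.

\section{Evaluation to high precision}\label{tools}

We count bit operations on a random access machine. A cost $Z^{1+o(1)}$ means that for each $\varepsilon>0$ there is an algorithm of cost $O_\varepsilon(Z^{1+\varepsilon})$, and $\Ot(Z)$ means $Z(\log Z)^{O(1)}$. A number is known \emph{to $K$ bits} if it is known with absolute error at most $2^{-K}$. For a power series $g=\sum g_jv^j$ put $\norm g:=\sum|g_j|$. To compute $g$ to $K$ bits is to find a polynomial $\tilde g$ of degree $O(K)$ with $\norm{g-\tilde g}\le2^{-K}$.

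We use these standard facts.
\begin{itemize}
\item[(A)] Integer arithmetic, Chinese remaindering, and multipoint evaluation and interpolation of univariate polynomials modulo a prime, cost $\Ot(Z)$ on data of $Z$ bits \cite[Chaps.~8--10]{GG}. Computing $\pi$, $\exp$ and $\log$ at precision $O(K)$ costs $\Ot(K)$ \cite{Br}.
\item[(B)] Consider complex polynomials of degree $O(K)$ with coefficients of size $2^{O(K)}$. Each of the following can be done to $O(K)$ bits at cost $\Ot(K^2)$: multiplication, division with remainder by a monic polynomial whose roots are in the closed unit disc, and evaluation at $O(K)$ points of that disc. See \cite[Thm.~3, Cor.~8, Thm.~9]{KS} and the earlier papers \cite{Sc,Ki}.
\item[(C)] A discrete Fourier transform of $L\le 2^{O(K)}$ numbers of size $2^{O(K)}$ can be computed to $O(K)$ bits at cost $\Ot(LK)$ \cite{Sc}.
\end{itemize}
Each calculation below has a precision parameter $K$, and errors in its data are magnified by at most $2^{O(K)}$. It is therefore enough to carry $O(K)$ bits, with a sufficiently large implied constant.

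The first lemma is the case of a fixed number of variables of the method in \cite{KU}. We include the short proof.

\begin{lemma}[Kedlaya and Umans]\label{ku}
Fix $m$ and $A$, and let $d\ge2$. Let $G\in\Z[x_1,\dots,x_m]$ have degree less than $d$ in each variable. Suppose that its coefficients, and the coordinates of $R$ given points of $\Z^m$, are at most $d^A$ in absolute value. Then $G$ can be evaluated at these points at cost $\Ot(d^{m+2}+Rd)$.
\end{lemma}

\begin{proof}
The values have $O(d\log d)$ bits. By Chebyshev's estimate they are determined by their residues modulo the primes $p\le cd\log d$, for a suitable constant $c$. For each such $p$, tabulate $G$ on all of $\mathbb F_p^m$ by substituting for one variable at a time with Horner's rule. This costs $\Ot(d^{m+1})$ per prime. Each required value then takes $\Ot(d)$ table references and one Chinese remaindering.
\end{proof}

The numerical evaluation algorithms of \cite{Mo,GHHKS} have a cost that includes the product of the degree and the precision. This would be too large for us. For small integer coefficients it can be avoided by treating binary digits as the coefficients of a polynomial, and then following the reduction of modular composition to Lemma \ref{ku} that is given in \cite{KU}.

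\begin{prop}\label{eval}
Fix $A$. Let $H\in\Z[q]$ have degree at most $Z$ and coefficients at most $Z^A$ in absolute value. Let $R$ and $b$ be positive integers with $Rb\le Z$. Given $R$ points of the closed unit disc to $b+O(\log Z)$ bits, we can compute the values of $H$ there to $b$ bits at total cost $Z^{1+o(1)}$.
\end{prop}

\begin{proof}
Fix $m$, assume that $Z$ is large, and let $d$ be least with $d^m>Z$. Writing exponents in base $d$ gives
\[
H(q)=G(q,q^d,\dots,q^{d^{m-1}}),
\]
where $G$ has the same coefficients as $H$ and degree less than $d$ in each variable. For each given point $q$, compute approximations $\xi_j\in2^{-b'}\Z[i]$ to $q^{d^{j-1}}$ with error $O(2^{-b'})$. The partial derivatives of $G$ are $Z^{O(1)}$ on the polydisc of radius $1+1/Z$. Hence a suitable $b'=b+O(\log Z)$ ensures that $|G(\xi_1,\dots,\xi_m)-H(q)|\le2^{-b-1}$.

The binary digits of $\xi_j$ define a polynomial $\Xi_j(t,u)$ with $\Xi_j(1/2,i)=\xi_j$. It has coefficients in $\{0,\pm1\}$, degree at most $b'$ in $t$ and degree at most $1$ in $u$. We compute
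\[
Y(t,u):=G\bigl(\Xi_1(t,u),\dots,\Xi_m(t,u)\bigr)\in\Z[t,u]
\]
exactly. Its degree in $u$ is less than $md$, so it can be read off from $Y(u^{md},u)$, which has degree less than $V:=m^2d^2b'$. Its coefficients are bounded by
\[
(Z+1)Z^A(2b'+2)^{md}=2^{O(d\log d)}.
\]
They are thus determined by their residues modulo $O(d)$ primes in $(V,2V]$. There are enough such primes since $V\ge d^2$, and a sieve finds them.

For each of these primes $p$, evaluate every $\Xi_j(u^{md},u)$ modulo $p$ at $u=0,\dots,V-1$. Evaluate $G$ at the $V$ resulting points of $[0,p)^m$, reduce modulo $p$ and interpolate. Chinese remaindering now gives $Y$, and shifts and additions give $Y(1/2,i)=G(\xi_1,\dots,\xi_m)$.

Over all $q$ and $p$, the one polynomial $G$ is evaluated at $O(RVd)$ points. We do this with a single application of Lemma \ref{ku}. By (A), the whole cost is $\Ot(d^{m+2}+RVd^2)=\Ot(Z^{1+4/m})$, and $m$ is arbitrary.
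\end{proof}

\begin{lemma}\label{samp}
Fix $\lambda>1$, and let $g$ be holomorphic with $|g|\le M$ on $|v|\le\lambda$. If $\tilde g$ is the polynomial of degree less than $S$ that agrees with $g$ at the $S$-th roots of unity, then $\norm{g-\tilde g}\ll M\lambda^{-S}$.
\end{lemma}

\begin{proof}
The $j$-th coefficient of $\tilde g$ is $\sum_{t\ge0}g_{j+tS}$, and $|g_j|\le M\lambda^{-j}$.
\end{proof}

So if $M=2^{O(K)}$, then $O(K)$ values of $g$ and one Fourier transform give $g$ to $K$ bits. The last lemma of this section uses the familiar device of Taylor expansion about the points of a regular grid; compare \cite{Mo}.

\begin{lemma}\label{sums}
Let $R,B,K$ be positive integers with $\log(RB)\ll K$. For $1\le r\le R$, let $|u_r|\le2^{O(K)}$, $|\tau_r|\ll1$ and $|\Im\tau_r|\ll K/B$. Then the sums $\sum_ru_re(m\tau_r)$, for $0\le m<B$, can be computed to $K$ bits at cost $\Ot((R+B+K)K)$.
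\end{lemma}

\begin{proof}
Put $L:=\lceil B/K\rceil$. Write $\tau_r=j_r/L+cKz_r/B$ with $j_r\in\Z$, $|z_r|\le1$ and $c$ a constant. For a suitable $S\asymp K$, the $m$-th sum is within $2^{-K-1}$ of
\begin{equation}\label{tay}
\sum_{t<S}\frac{(2\pi icK)^t}{t!}\Bigl(\frac mB\Bigr)^t\sum_{j\bmod L}\sigma_{jt}\,e(mj/L),
\qquad \sigma_{jt}:=\sum_{j_r\equiv j\bmod L}u_rz_r^t .
\end{equation}
Split the indices in each class $j$ into batches of $S$, padding with $u_r=z_r=0$. There are at most $R/S+L$ batches. For each batch, add the fractions $u_r/(z-z_r)$ along a balanced binary tree to get $U(z)/V(z)$ with $V=\prod(z-z_r)$. The power sums of the batch for $t<S$ are the coefficients of the quotient of $z^SU$ by $V$. By (B), this costs $\Ot(K^2)$ per batch.

The inner sums in \eqref{tay} are $S$ Fourier transforms of length $L$. For each class of $m$ modulo $L$, it remains to evaluate one polynomial in $m/B$ at no more than $K$ points. The total cost is $\Ot(RK+LK^2)$.
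\end{proof}

\section{A dissection of the circle}\label{arcs}

Throughout this section $A$ is fixed, $X$ and $\Lambda$ are integers with $1\le\Lambda\le X/2$, and
\[
f(\tau)=\sum_{m=1}^\infty\frac{c_m}m\,e(m\tau)\qquad(\Im\tau>0)
\]
has integer coefficients $c_m$ with $|c_m|\le X^A$. We assume that
\begin{equation}\label{mean}
\int_0^1|f(x+iy)|\,dx\le\Lambda\qquad\text{for }y=\Lambda/X .
\end{equation}
The integral means of a holomorphic function on the disc increase with the radius, so \eqref{mean} also holds for all larger $y$.

Let $y_0$ be the power of $2$ with $\Lambda/X\le y_0<2\Lambda/X$; then $y_0\le1/2$. By an \emph{interval} we mean a dyadic interval $I=[jy,(j+1)y)\subseteq[0,1)$ whose length $|I|=y$ is at least $y_0$. Its \emph{parent} is the interval of twice the length containing it. With $x_I$ the midpoint of $I$, set
\[
T_I:=Xy,\qquad \tau_I:=x_I+3iy,\qquad f_I(v):=f(\tau_I+3yv/2).
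\]
Note that $T_I\ge\Lambda$, and that $|f|\le\norm{f_I}$ on the disc $|\tau-\tau_I|\le3y/2$.

\begin{lemma}\label{local}
Let $K\ge\log X$ be an integer. For any $R$ intervals $I$ of length $y$, the series $f_I$ can be computed to $K$ bits at total cost $(X+K/y+RK^2)^{1+o(1)}$. Only the $c_m$ with $m\ll K/y$ are needed.
\end{lemma}

\begin{proof}
For $\Im\tau\ge y$, the terms of $f$ with $m>Z$ contribute at most $X^Ay^{-1}e^{-2\pi Zy}$. By Cauchy's estimate on $|\tau-\tau_I|=2y$, dropping them changes $f_I$ by at most four times this in norm. So we may truncate $f$ at some $Z\ll K/y$. Then $f'(\tau)=2\pi iH(e(\tau))$, where $H(q)=\sum_{m\le Z}c_mq^m$, and $|f'|\le2^{O(K)}$ on the closed upper half plane.

Put $\tau_j:=x_I+3i\,2^jy$ and $\varphi_j(v):=f(\tau_j+v\Im\tau_j/2)$. Let $j_0\ge0$ be least with $2^{j_0}y\ge(A+1)K$, so that $|f(\tau_{j_0})|\le2^{-K-2}$. Since $\varphi_j(-i)=\varphi_{j-1}(0)$, we have
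\[
f_I(v)=\int_0^v\varphi_0'(z)\,dz+\sum_{j=1}^{j_0}\int_0^{-i}\varphi_j'(z)\,dz+f(\tau_{j_0}).
\]
Each $\varphi_j'$ is $2^{O(K)}$ on $|v|\le2$. By Lemma \ref{samp}, it can be computed to the required $O(K)$ bits from $O(K)$ values of $H$, and then integrated term by term. In all we need $O(RK(j_0+1))$ values of $H$ to $O(K)$ bits, where $j_0\ll\log(2K/y)$. Proposition \ref{eval}, with $Z$ enlarged as necessary, supplies them at the stated cost.
\end{proof}

\begin{lemma}\label{area}
For each length $y$ we have $\sum_{|I|=y}\norm{f_I}\le16\Lambda/y$.
\end{lemma}

\begin{proof}
Write $f(\tau)=\sum_j\beta_j(\tau-\tau_I)^j$, and let $\mathcal A_I$ be the area integral of $|f|$ over $|\tau-\tau_I|\le2y$. Integrating Cauchy's estimate over the radii up to $2y$ gives $2\pi|\beta_j|(2y)^{j+2}/(j+2)\le\mathcal A_I$. Hence
\[
\norm{f_I}\le\frac{\mathcal A_I}{8\pi y^2}\sum_{j\ge0}(j+2)\Bigl(\frac34\Bigr)^j=\frac{20\mathcal A_I}{8\pi y^2}\le\frac{\mathcal A_I}{y^2}.
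\]
The disc lies in the rectangle $[x_I-2y,x_I+2y]\times[y,5y]$. Modulo $1$, these rectangles cover the strip $y\le\Im\tau\le5y$ four times. So \eqref{mean} gives $\sum_I\mathcal A_I\le16y\Lambda$.
\end{proof}

We now single out the intervals above which $f$ is large. They play the part of major arcs. The selection is a stopping rule of Calder\'on--Zygmund type \cite{CZ}, with a threshold proportional to the length.

\begin{prop}\label{diss}
At cost $X^{1+o(1)}$ we can find a family $\M$ of intervals, which contains all those of length $y_0$ and does not contain $[0,1)$, such that
\begin{gather}
\norm{f_I}\le17\,T_I\qquad(I\notin\M),\label{minor}\\
\sum_{I\in\M}T_I^2\ll X\Lambda\log X.\label{budget}
\end{gather}
\end{prop}

\begin{proof}
There are at most $2X$ intervals, of $O(\log X)$ different lengths. Use Lemma \ref{local} with $K\asymp\log X$ to find numbers $\mu_I$ with $\norm{f_I}-1\le\mu_I\le\norm{f_I}$. Call $I$ \emph{major} if $\mu_I>16T_I$. Let $\M$ consist of the major intervals and those of length $y_0$. Then \eqref{minor} holds because $T_I\ge1$.

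By Lemma \ref{area}, at most $\Lambda/(Xy^2)$ intervals of length $y$ are major. In particular $[0,1)$ is not major, and the major intervals of each length contribute at most $X\Lambda$ to \eqref{budget}. The intervals of length $y_0$ contribute $X^2y_0<2X\Lambda$.
\end{proof}

In the next two sections, the work above an interval $I$ takes about $T_I$ sample points with about $T_I$ bits each. Thus \eqref{budget} bounds the total cost.

\section{Computing restricted partitions}\label{coef}

\begin{theorem}\label{main1}
Fix $A$. Let
\[
F(q)=\sum_{m\ge0}F_mq^m=\exp\Bigl(\sum_{m\ge1}\frac{c_m}mq^m\Bigr),
\]
where the $F_m$ and $c_m$ are integers and $|c_m|\le n^A$ for $m\le n$. Suppose that we are given $c_1,\dots,c_n$ and an integer $1\le\Lambda\le n/2$ such that $f(\tau):=\sum_{m\le n}c_me(m\tau)/m$ satisfies
\[
\int_0^1|f(x+i\Lambda/n)|\,dx\le\Lambda .
\]
Then all $F_m$ with $n-\sqrt n\le m\le n$ can be computed at total cost $n^{1+o(1)}\Lambda$.
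\end{theorem}

\begin{proof}
Apply Proposition \ref{diss} with $X=n$. For $0\le m\le n$, Cauchy's formula gives
\begin{equation}\label{cauchy}
F_m=\int_\Gamma g_m(\tau)\,d\tau,\qquad g_m(\tau):=e^{f(\tau)}e(-m\tau),
\end{equation}
where $\Gamma$ is any path going once from left to right around the upper half plane modulo $1$.

Let $\mathcal P$ be the set of members of $\M$ that are maximal under inclusion. These partition $[0,1)$. Each has a parent, and no interval properly containing one of them is in $\M$. Take for $\Gamma$ the staircase formed by the horizontal segments $\overline I+4i|I|$, for $I\in\mathcal P$, and the vertical segments joining them.

We cut $\Gamma$ into segments $\gamma$, each lying (modulo $1$) in a rectangle
\begin{equation}\label{box}
\overline J\times[2|J|,4|J|]\qquad\text{with }J=J(\gamma)\notin\M .
\end{equation}
For the horizontal segment above $I$, take $J$ to be the parent of $I$. If $I,I'\in\mathcal P$ are neighbors with $|I'|<|I|$, the vertical segment between them runs from height $4|I'|$ to height $4|I|$. Cut it at the powers of $2$, and use the intervals $J\supsetneq I'$ with $|J|\le|I|$. The numbers $T_J^2$ for these $J$ form a geometric progression with sum at most $2T_I^2$. Each $I$ has two neighbors, so \eqref{budget} gives
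\begin{equation}\label{total}
\sum_\gamma T_{J(\gamma)}^2\ll n\Lambda\log n .
\end{equation}
The number of segments is $O(n\log n)$.

Fix a segment $\gamma$. Put $y=|J|$ and $K=K_\gamma:=\lceil cT_J\log n\rceil$, with $c$ a large constant. By \eqref{minor},
\[
|g_m(\tau)|\le e^{(17+9\pi)T_J}\qquad(|\tau-\tau_J|\le3y/2,\ \ 0\le m\le n).
\]
Write $\tau=\tau_J+9yv/8$. The bound just given holds for $|v|\le4/3$, and the rectangle \eqref{box} lies in $|v|\le1$ because $\sqrt5/2<9/8$. By Lemma \ref{samp} there is an $S\ll K$ such that, for all $0\le m\le n$,
\begin{equation}\label{quad}
\Bigl|\int_\gamma g_m(\tau)\,d\tau-\sum_{\omega^S=1}\kappa_\omega\, g_m(\tau_\omega)\Bigr|\le2^{-K},
\end{equation}
where
\[
\tau_\omega:=\tau_J+\frac{9y\omega}8,\qquad \kappa_\omega:=\frac1S\sum_{j<S}\omega^{-j}\int_\gamma v^j\,d\tau .
\]
The weights $\kappa_\omega$ are bounded, do not depend on $m$, and are found with one Fourier transform.

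Compute $f_J$ to $O(K)$ bits for all the segments, using Lemma \ref{local} once for each length. Since $K/y\ll n\log n$, the cost is $n^{1+o(1)}\Lambda$ by \eqref{total}. Now $f(\tau_\omega)=f_J(3\omega/4)$, so (A) and (B) give the numbers $u_\omega:=\kappa_\omega g_n(\tau_\omega)$ to $O(K)$ bits, at cost $\Ot(K^2)$ per segment. For $c$ large enough, \eqref{cauchy} and \eqref{quad} imply
\[
\Bigl|F_{n-m}-\sum_\gamma\sum_\omega u_\omega\,e(m\tau_\omega)\Bigr|\le\frac14\qquad(0\le m\le\sqrt n).
\]
Collect the segments with a given value of $y$, and apply Lemma \ref{sums} to them with $B=\lfloor\sqrt n\rfloor+1$. This is allowed because $0<\Im\tau_\omega\le5y\ll K/n$. As $BK\le B^2+K^2$, the cost over all $y$ is $\Ot(n+\sum_\gamma K_\gamma^2)=\Ot(n\Lambda)$. Add the results and round to the nearest integer.
\end{proof}

Contours adapted to the size of an integrand have been used before to improve the conditioning of Cauchy integrals \cite{BW}, and varying the precision from term to term is essential in \cite{Jo}. Here the two ideas are tied together by the bound \eqref{total}.

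Now let $F(q)=\prod_{j\ge1}(1-q^j)^{-\nu_j}$ with integer exponents $\nu_j$. Then $c_m=\sum_{j\mid m}j\nu_j$, which a sieve computes, and
\begin{equation}\label{double}
f(\tau)=\sum_{t\le n}\frac1t\sum_{j\le n/t}\nu_j\,e(jt\tau).
\end{equation}
In the corollaries we may assume that $n$ is large.

\begin{cor}\label{ap}
Suppose that $j\mapsto\nu_j$ is a sum, with signs, of a bounded number of indicator functions of finite or infinite arithmetic progressions. Then all $F_m$ with $n-\sqrt n\le m\le n$ can be computed at cost $n^{1+o(1)}$, uniformly in the progressions. In particular this holds for $p_N(m)$, and for the coefficients of
\[
\prod_{j=1}^N(1+q^j)\qquad\text{and}\qquad\binom{M+N}N_{\!q}=\prod_{j=1}^N\frac{1-q^{M+j}}{1-q^j}.
\]
\end{cor}

\begin{proof}
For real $\tau$, each progression contributes a geometric series to the inner sum in \eqref{double}. Its mean absolute value is $O(\log n)$, by the usual estimate for the Dirichlet kernel. So the mean of $|f|$ is $O(\log^2n)$ on the real line, and hence on every line above it. Take $\Lambda\asymp\log^2n$.
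\end{proof}

If $N\ge\sqrt m$, then any subset of $\{2,\dots,\lfloor\sqrt m\rfloor\}$ can be completed with ones to a partition of $m$ whose parts are at most $N$. Thus $p_N(m)\ge2^{\lfloor\sqrt m\rfloor-1}$. For $N\ge\sqrt n$, the values of $p_N$ computed in Corollary \ref{ap} therefore have $\gg n$ bits in all.

\begin{cor}\label{sets}
Let $\mathcal A\subseteq\{1,\dots,n\}$ have $N\ge1$ elements. The number of partitions of $n$ with parts in $\mathcal A$, and the number of subsets of $\mathcal A$ with sum $n$, can be computed at cost $n^{1+o(1)}\min(N^{1/2},n^{1/3})$.
\end{cor}

\begin{proof}
Since $1+q^a=(1-q^{2a})/(1-q^a)$, in both problems $|\nu_j|\le1$ and at most $2N$ of the $\nu_j$ are nonzero. By Parseval's identity, each inner sum in \eqref{double} has mean square at most $\min(2N,1/y)$ on the line $\Im\tau=y$. So we may take $\Lambda=\lceil(1+\log n)\min((2N)^{1/2},n^{1/3})\rceil$.
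\end{proof}

The power series method gives $n^{1+o(1)}\min(N,n^{1/2})$ for these problems.

\section{Computing Rademacher's coefficients}\label{parf}

We work in Sylvester's general setting. For positive integers $a_1,\dots,a_N$ with sum $D\ge2$, let
\[
F(q):=\prod_{j=1}^N\frac1{1-q^{a_j}},\qquad f(\tau):=\log F(e(\tau))=\sum_{t\ge1}\frac1t\sum_{j=1}^Ne(a_jt\tau).
\]
Here $c_m=\sum_{a_j\mid m}a_j\le D$. The poles of $F(e(\tau))$ are rational numbers $\alpha$, of order $s_\alpha:=\#\{j:a_j\alpha\in\Z\}$. Distinct poles differ by at least $D^{-2}$, and the orders of those in $[0,1)$ add up to $D$. Write
\[
F(e(\alpha)+u)=\sum_{\ell\le s_\alpha}C_{\alpha,\ell}\,u^{-\ell}.
\]
The partial fraction coefficients of $F$ are the $D$ numbers $C_{\alpha,\ell}$ with $0\le\alpha<1$ and $1\le\ell\le s_\alpha$.

Assume \eqref{mean} with $X=D$, and let $\M$ be given by Proposition \ref{diss}. Lemma \ref{local} only evaluates $F$ inside the unit circle. The next lemma lets us continue it across the circle.

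\begin{lemma}\label{cont}
Let $I\notin\M$, $y=|I|$ and $T=T_I$. Put $\tau=\tau_I+4yv$ and $v_\alpha:=(\alpha-\tau_I)/(4y)$, and define
\[
Q(v):=\prod_{|\alpha-x_I|\le12y}(1-v/v_\alpha)^{s_\alpha},\qquad E(v):=Q(v)F(e(\tau)).
\]
Then $\deg Q\ll T$, and $E$ is holomorphic with $|E|\le e^{O(T)}$ on $|v|\le2$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{cot}
f'(\tau)=-\pi iD-\pi\sum_{0\le\alpha<1}s_\alpha\cot\pi(\tau-\alpha)=-\pi iD-\sum_\alpha\frac{s_\alpha}{\tau-\alpha},
\end{equation}
where the last sum is taken symmetrically over all real poles. By \eqref{minor}, $|f'(\tau_I)|\le2\norm{f_I}/(3y)\le12D$. Taking imaginary parts in \eqref{cot} shows that $\sum_\alpha 3ys_\alpha|\tau_I-\alpha|^{-2}\le(12+\pi)D$, and so
\begin{equation}\label{pois}
\sum_\alpha s_\alpha|v_\alpha|^{-2}\ll T .
\end{equation}
Call $\alpha$ \emph{near} if it occurs in $Q$, and \emph{far} otherwise. Near poles have $3/4\le|v_\alpha|\le4$, so \eqref{pois} gives $\deg Q\ll T$. Far poles have $|v_\alpha|>3$, so $E$ has no zeros or poles in $|v|\le2$. There, by \eqref{cot} and \eqref{pois},
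\[
\frac{E'(v)}{E(v)}=4yf'(\tau_I)-\sum_{\text{near}}\frac{s_\alpha}{v_\alpha}-\sum_{\text{far}}\frac{s_\alpha v}{v_\alpha(v-v_\alpha)}\ll T .
\]
Since $|E(0)|=|e^{f(\tau_I)}|\le e^{17T}$, the lemma follows.
\end{proof}

\begin{theorem}\label{main2}
Suppose that we are given $a_1,\dots,a_N$ and integers $w\ge1$ and $1\le\Lambda\le D/2$ such that
\[
\int_0^1|f(x+i\Lambda/D)|\,dx\le\Lambda .
\]
Then all the partial fraction coefficients of $F$ can be computed, with $C_{\alpha,\ell}$ known to $w(\Lambda+s_\alpha)$ bits, at total cost $(D\Lambda w^2)^{1+o(1)}$. Moreover these coefficients satisfy
\begin{equation}\label{size}
\sum_{\alpha,\ell}\log(2+|C_{\alpha,\ell}|)\ll D\Lambda\log^2D .
\end{equation}
\end{theorem}

\begin{proof}
Find the poles in $[0,1)$ and their orders by sorting the $D$ fractions $h/a_j$ with $0\le h<a_j$. Assign each pole to the shortest interval $I\notin\M$ that contains it. Such an $I$ is the parent of a member of $\M$. By \eqref{budget}, the intervals used satisfy
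\begin{equation}\label{total2}
\sum_IT_I^2\ll D\Lambda\log D .
\end{equation}
For each of them put $K=K_I:=\lceil cwT_I\log D\rceil$, with $c$ a large constant. Compute $f_I$ to $O(K)$ bits by Lemma \ref{local}, after sieving for the $c_m$ with $m\ll wD\log D$. By \eqref{total2}, this costs $(D\Lambda w^2)^{1+o(1)}$ in all.

Now fix $I$ and use the notation of Lemma \ref{cont}. We have $\Lambda\le T$, and $s_\alpha\le\deg Q\ll T$ for $\alpha\in I$. It therefore suffices to compute the coefficients at the poles in $I$ to $K$ bits, at cost $\Ot(K^2)$.

We first find $Q$ and $E$. The polynomial $Q$ is obtained by multiplying its linear factors along a balanced binary tree. The circle $|v|=1/4$ is $|\tau-\tau_I|=y$, and $f_I$ gives $f$ there. So by (B) we can evaluate $E=Qe^f$ at $O(K)$ equally spaced points of this circle. Write $E=\sum E_jv^j$. Lemma \ref{samp}, applied to $E(v/4)$, yields the numbers $4^{-j}E_j$ to any prescribed $O(K)$ bits. By Lemma \ref{cont}, $|E_j|\le e^{O(T)}2^{-j}$. Hence only $j\ll K$ is needed, and multiplying by $4^j$ loses $O(K)$ bits. We thus obtain the series $E$ to any prescribed $O(K)$ bits.

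Let $\alpha\in I$ be a pole of order $s$, and let $0<|u|\le D^{-2}$. Then $e(\alpha)+u=e(\tau)$, where
\[
\tau=\alpha+\frac{\log(1+ue(-\alpha))}{2\pi i},\qquad\frac{|u|}8\le|\tau-\alpha|\le\frac{|u|}5 .
\]
Since $|v_\alpha|<4/5$ and $y\ge1/D$, the corresponding $v$ has $|v|\le1$. Every other pole $\beta$ has $|\tau-\beta|\ge D^{-2}/2$. Also $|1-v/v_\beta|=|\tau-\beta|/|\tau_I-\beta|\ge|\tau-\beta|/13$ for all near $\beta$. Therefore
\begin{equation}\label{Qlow}
|Q(v)|\ge D^{-O(T)}(D^2|u|)^{s}.
\end{equation}
Apply Cauchy's estimate to $F=E/Q$ on $|u|=D^{-2}$. If $c$ is large enough, it gives
\begin{equation}\label{Cup}
|C_{\alpha,\ell}|\le D^{O(T)}D^{-2\ell}\le2^KD^{-2\ell}\qquad(\ell\le s).
\end{equation}
Put $\eta:=D^{-2}2^{-\lceil3K/s\rceil}$. For $1\le\ell\le s$, it follows from \eqref{Cup} that
\begin{equation}\label{alias}
\frac1s\sum_{\omega^s=1}(\eta\omega)^\ell F(e(\alpha)+\eta\omega)=\sum_{t\ge0}C_{\alpha,\ell-ts}\,\eta^{ts}=C_{\alpha,\ell}+O(2^{-2K}).
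\end{equation}

Over all the poles in $I$, the left side of \eqref{alias} involves at most $\deg Q\ll K$ points. By \eqref{Qlow}, $|Q|\ge2^{-O(K)}$ at each of them. Evaluate $E$ and $Q$ at all these points together by (B), and divide. Then \eqref{alias} takes one Fourier transform of length $s$ for each pole. By (C), the cost for $I$ is $\Ot(K^2)$, as required.

Finally, the poles in $I$ carry $O(T)$ partial fraction coefficients, each of size $D^{O(T)}$ by \eqref{Cup}. With \eqref{total2}, this proves \eqref{size}.
\end{proof}

\begin{cor}\label{rad}
Let $N\ge2$ and $1\le b\le N$. All the coefficients $C_{hk\ell}(N)$ can be computed to $b$ bits at total cost $N^{2+o(1)}b$. Also
\begin{equation}\label{avg}
\sum_{h,k,\ell}\log\bigl(2+|C_{hk\ell}(N)|\bigr)\ll N^2\log^4N .
\end{equation}
\end{cor}

\begin{proof}
Take $a_j=j$, so that $D=N(N+1)/2$, and assume that $N$ is large. As in Corollary \ref{ap}, the terms of $f$ with $t\le N^2$ contribute $O(\log^2N)$ to the mean of $|f|$ on any horizontal line. For each $j$, the terms with $t>N^2$ contribute at most $(\sum_{t>N^2}t^{-2})^{1/2}\le1/N$, by Parseval's identity. So the mean is $O(\log^2N)$. Apply Theorem \ref{main2} with $w=1$ and $\Lambda=b+O(\log^2N)$. Taking $b=1$ gives \eqref{avg}.
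\end{proof}

Individual coefficients can be exponentially large \cite{DG,OS2}. By \eqref{avg}, the average coefficient nevertheless has only $O(\log^4N)$ digits before the point.

\section{Sylvester's waves}\label{waves}

To pass from approximations to exact values we need a denominator. The expansion in the next proof is the one behind O'Sullivan's formula for $C_{hk\ell}(N)$ in \cite[Sect.~8]{OS1}.

\begin{lemma}\label{den}
Let $\rho=e(h/k)$, $s=\lfloor N/k\rfloor$ and $d_k:=k^{3s}s!\,(2s)!$. Then $d_kC_{hk\ell}(N)\in\Z[\rho]$, and for fixed $k$ and $\ell$ these numbers are Galois conjugates. Consequently $d_kW_k(N,n)\in\Z$.
\end{lemma}

\begin{proof}
Put $q=\rho(1+u)$ and take the leading term out of each factor $1-q^j$. Using $\prod_{j=1}^{k-1}(1-\rho^j)=k$, we get
\begin{equation}\label{expand}
\prod_{j=1}^N\frac1{1-q^j}=\frac{(-u)^{-s}}{k^{2s}s!}\prod_{j=1}^{N-ks}\frac1{1-\rho^j}\ \prod_{j=1}^N\Bigl(1+\sum_{t\ge1}g_{jt}u^t\Bigr)^{-1},
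\end{equation}
where
\[
g_{jt}=\frac1{t+1}\binom{j-1}t\quad\text{if }k\mid j,\qquad g_{jt}=\frac{-\rho^j}{1-\rho^j}\binom jt\quad\text{if }k\nmid j .
\]
The coefficient of $u^{-\ell}$ in \eqref{expand} is $\rho^{-\ell}C_{hk\ell}(N)$. This proves the statement about conjugates.

In $\Z[\rho]$, the integer $k$ is divisible by $\prod_{j\le N-ks}(1-\rho^j)$ and by each nonzero $1-\rho^j$. The coefficient of $u^{s-\ell}$ in the last product of \eqref{expand} is an integer combination of products $g_{j_1t_1}\cdots g_{j_mt_m}$ with $t_1+\dots+t_m=s-\ell$. Here $m\le s-1$, and $\prod(t_i+1)$ divides $(2s)!$ because $\sum(t_i+1)\le2s$. So $k^{s-1}(2s)!$ clears the denominators of these products, and $d_kC_{hk\ell}(N)\in\Z[\rho]$. By \eqref{wave}, $d_kW_k(N,n)$ is the trace of an algebraic integer.
\end{proof}

\begin{theorem}\label{allwaves}
For $N,n\ge2$, all the waves $W_1(N,n),\dots,W_N(N,n)$ can be computed exactly at total cost $(N\log n)^{2+o(1)}$.
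\end{theorem}

\begin{proof}
For bounded $N$ this is clear from \eqref{wave}. Otherwise apply Theorem \ref{main2} with $a_j=j$, $\Lambda\asymp\log^2N$ and $w=\lceil c\log(Nn)\rceil$. The sum \eqref{wave} has at most $N$ terms, and $d_k\binom{n+\ell-1}{\ell-1}\le(Nn)^{O(s)}$. Each $C_{hk\ell}(N)$ is known to at least $ws$ bits. So for large $c$ we obtain the integer $d_kW_k(N,n)$ with error less than $1/2$.

Each term is formed at precision $O(ws+\log(2+|C_{hk\ell}(N)|))$, and the terms are added in order of increasing length. The sum of these precisions is $\Ot(wN^2)$, by \eqref{avg} and the bound $\sum_kk(N/k)^2\ll N^2\log N$. Hence this last step is within the stated cost.
\end{proof}

In the same way, $w\asymp\log N$ gives each $C_{hk\ell}(N)$ with error less than $1/(2d_k)$, at total cost $N^{2+o(1)}$. A nonzero algebraic integer has a conjugate of modulus at least $1$. These approximations therefore determine the coefficients uniquely, and show which of them, if any, are zero.

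We next show that the exponent of $N$ in Theorem \ref{allwaves} cannot be lowered. Much finer estimates for the sine products in the proof are in \cite{OS2}, but an elementary argument is enough here.

\begin{prop}\label{lower}
Let $N$ be sufficiently large and $n\ge0$. If $12N/13\le k\le24N/25$ and $k\nmid4n+N(N+1)$, then $|W_k(N,n)|\ge e^{N/50}$.
\end{prop}

\begin{proof}
Put $r=N-k$, so that $N/25\le r\le k/12$. By \eqref{wave} and \eqref{expand} with $s=1$,
\[
W_k(N,n)=\frac1{k^2}\sum_{\substack{h\bmod k\\(h,k)=1}}\frac{e(-hn/k)}{\Pi_h},\qquad\Pi_h:=\prod_{j=1}^r\bigl(1-e(hj/k)\bigr).
\]
We have $\Pi_1=P\,e\bigl(r(r+1)/(4k)-r/4\bigr)$, where
\[
P:=\prod_{j=1}^r2\sin(\pi j/k)\le\bigl(2\sin(\pi/12)\bigr)^r\le1.9^{-r}.
\]
The terms with $h=\pm1$ add up to $2P^{-1}\cos(\pi m/(2k))$ with $m=4n+r(r+1)-rk$. Since $m\equiv4n+N(N+1)\not\equiv0\bmod k$, this has absolute value at least $2/(kP)$.

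Now let $2\le h\le k/2$ be prime to $k$. Write $\langle x\rangle$ for the distance from $x$ to $k\Z$, and let $t$ be least with $ht>3r$. Then $t\le3r/2+1$ and $ht\le\max(h,6r)\le k/2$, so $\langle ht\rangle>3r$. There are at least $r/2$ pairs $j,j+t$ in $[-r,r]$, and in each pair one of $\langle hj\rangle$ and $\langle h(j+t)\rangle$ exceeds $3r/2$. An integer lies in at most two pairs. By symmetry, $\langle hj\rangle>3r/2$ for at least $r/8$ values of $j$ in $[1,r]$.

The numbers $\langle hj\rangle$ for $1\le j\le r$ are distinct positive integers, so the $i$-th smallest is at least $i$. Also $\sin(3x/2)\ge1.4\sin x$ for $0\le x\le\pi/12$. Comparing factors gives $|\Pi_{\pm h}|\ge1.4^{r/8}P$. For large $N$ we conclude that
\[
|W_k(N,n)|\ge\frac1{k^2P}\Bigl(\frac2k-\frac k{1.4^{r/8}}\Bigr)\ge\frac{1.9^{N/25}}{N^3}\ge e^{N/50}.\qedhere
\]
\end{proof}

If $n$ is at most a fixed power of $N$, then $4n+N(N+1)$ has $N^{o(1)}$ divisors. So the output in Theorem \ref{allwaves} has $\gg N^2$ bits. For each $k$ in Proposition \ref{lower}, the wave depends only on $n\bmod k$, and at most four residues are excluded. A table of the waves for all residues thus has $\gg N^3$ bits, as stated in the introduction.

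Two questions remain open. A single value $p_N(n)$ has only $O(\sqrt n)$ bits; can it be computed at cost $n^{1/2+o(1)}$, as $p(n)$ can? And can the exponent $4/3$ for arbitrary sets be lowered? We also note that our results are asymptotic. The constants in Proposition \ref{eval} are large, and we have not implemented the algorithms.

\end{document}
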